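\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}_1}
\newcommand{\clust}{\mathfrak{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Two}{\mathsf{Two}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\title{A short proof of the convergence of $k$-point functions\\
in high dimensional percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

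\begin{abstract}
We give a short proof of the theorem of Chatterjee, Chinmay, Hanson and Sosoe
that, for $d>6$, the two-point asymptotic of critical percolation on $\Z^d$
implies the Aizenman--Newman asymptotic for every $k$-point function. The proof
uses only the hypothesis and textbook facts. In particular, no mixing theorem
for the incipient infinite cluster is imported. Its place is taken by an
elementary uniqueness theorem for measures invariant under resampling of edges.
\end{abstract}

\section{Introduction}

In Bernoulli bond percolation, each nearest-neighbor edge of $\Z^d$ is open with
probability $p$, independently of the others. We write $\prob$ for the law at
the critical value $p=p_c$, and $\tau(x_0,\dots,x_{k-1})$ for the probability
that $x_0,\dots,x_{k-1}$ lie in one open cluster. We assume throughout that
$d>6$ and that
\begin{equation}\label{eq:alpha}
\alpha:=\lim_{|x|\to\infty}|x|^{d-2}\,\tau(0,x)\quad\text{exists in }(0,\infty).
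\end{equation}
This is known for $d\ge 11$ \cite{Hara,FH}.

Aizenman and Newman \cite{AN} bounded the $k$-point function by a sum of tree
diagrams. They predicted that the bound becomes asymptotically exact once each
branch point is given a constant weight. This was proved by Chatterjee, Chinmay,
Hanson and Sosoe \cite[Theorem 1]{CCHS3}, and our purpose is to prove their
theorem more simply.

Let $\mathfrak T_k$ be the set of trees with leaves labeled $0,\dots,k-1$ and
unlabeled interior vertices of degree three. For $T\in\mathfrak T_k$, put
$u_i=y_i$ at the leaves and
\[
\mathcal I_T(y_0,\dots,y_{k-1})=\int_{(\R^d)^{k-2}}
\prod_{\{a,b\}\in E(T)}|u_a-u_b|^{2-d}\prod_{v\in\mathrm{int}(T)}\mathrm du_v .
\]

\begin{maintheorem}\label{thm:main}
Assume $d>6$ and \eqref{eq:alpha}. Let $k\ge2$, let
$y_0,\dots,y_{k-1}\in\R^d$ be distinct, and let $x_i^{(n)}\in\Z^d$ satisfy
$x_i^{(n)}/n\to y_i$. Then
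\begin{equation}\label{eq:main}
n^{(d-4)(k-1)+2}\,\tau(x_0^{(n)},\dots,x_{k-1}^{(n)})\longrightarrow
\Phi(y_0,\dots,y_{k-1}):=\alpha^{2k-3}\kappa^{k-2}
\sum_{T\in\mathfrak T_k}\mathcal I_T(y_0,\dots,y_{k-1}).
\end{equation}
Here $\kappa=2d\beta^2\rho$, $\beta=p_c/(1-p_c)$, and $\rho<\infty$ is the
vertex factor of Definition~\ref{def:rho}.
\end{maintheorem}

As in \cite{CCHS3}, $\rho$ is built from three independent copies of the
incipient infinite cluster (IIC). The formula printed there needs one small
correction. The third copy must avoid the first, and \emph{the part of the second
that stays attached to its root when the first is deleted}. Requiring it to avoid
all of the second gives a strictly smaller number; see Section~\ref{sec:rho}.

\subsection{Context and Related Work}

The IIC was introduced by Kesten \cite{K} in the plane, and was constructed in
high dimensions by the lace expansion in \cite{HJ,HHH}. A construction from the
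two-point bounds alone, under very general conditioning, is given in
\cite{CCHS1}. It combines Kesten's scheme with the regularity theory and one-arm
estimate of Kozma and Nachmias \cite{KN}. The proof of Theorem~\ref{thm:main} in
\cite{CCHS3} rests on that construction, and adds a classification of
connectivity trees, estimates on diagrams with cycles, and several truncations.

Blanc-Renaudie and Hutchcroft \cite{BRH} independently obtained the $k$-point
asymptotic, and from it the scaling limit of the cluster. Their version allows the
distances between the points to have different orders, which we do not consider.
Besides \eqref{eq:alpha} it requires a ``two-blob'' mixing estimate, which they
prove by the lace expansion.

Both proofs thus depend on a substantial mixing theorem. The main new point here
is that the mixing one needs has a short direct proof (Section~\ref{sec:iic}).
The result is less general than that of \cite{CCHS1}, but its hypothesis is
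exactly what an induction on $k$ supplies. We also cut the cluster at its first
branch point, rather than next to two leaves. The tree structure then never has
to be identified, and one diagram with a cycle suffices.

Several ideas are borrowed. Closing two pivotal edges at a branch point, and the
resulting form of $\rho$, come from \cite{CCHS3}. The tree bounds, and the device
of displacing a point to make a triangle diagram small, come from \cite{AN}.
Decomposition at the first branch point is the usual moment recursion for
branching processes \cite{LG}. Subtracting a common minorant is the classical
route from a Doeblin or Harnack inequality to uniqueness.

\subsection{Overview of the proof}

We argue by induction on $k$, starting from \eqref{eq:alpha}.

\paragraph{Step 1: Switching.} Closing two edges at the first branch point seen
from $x_0$ leaves three clusters. Each joins fewer than $k$ points.

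\paragraph{Step 2: Convergence to the IIC.} By induction, the probability that a
fixed vertex $v$ belongs to one of these connections is asymptotically
independent of $v$. Any local limit is therefore a measure that is invariant
under resampling edges and gives the same mass to all the events
$\{v\lra\infty\}$. Up to a constant, there is only one such measure.

\paragraph{Step 3: Decoupling.} For $d>6$ the three clusters obstruct each other
only near the branch point. This produces $\rho$, and summing over the position
of the branch point produces the integral.

\subsection{Organization of the paper}

Section~\ref{sec:def} contains the definitions and a priori estimates,
Section~\ref{sec:k} the induction, and Section~\ref{sec:iic} the convergence to
the IIC. These make up the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:comp} is not needed for it. There we show that $\rho>0$, and
extend the argument to the decorated $k$-point functions of \cite{CCHS3}.

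\section{Definitions and Inequalities}\label{sec:def}

For a finite set $A$, let $\Gamma(A)$ be the event that $A$ lies in one cluster,
and let $\tau(A)=\prob(\Gamma(A))$. We abbreviate $\{v\}\cup A$ to $v,A$ in
arguments. We write $x\lra y$ \emph{off} $D$ if an open path with no vertex in
$D$ joins $x$ to $y$. We write $x\Leftrightarrow y$ if two edge-disjoint open
paths do so. Paths of length zero are allowed. A directed edge is written
$e=(\ul e,\ol e)$. Also $B(R)=[-R,R]^d\cap\Z^d$, with inner vertex boundary
$\partial B(R)$, and $\br x=(1+|x|^2)^{1/2}$.

The IIC measure is the weak limit $\nu_v=\lim_n\prob(\,\cdot\mid v\lra n\e)$.
Its existence is part of Proposition~\ref{prop:iic} below.

\begin{definition}\label{def:rho}
For a directed edge $f$, set $(v_1,v_2,v_3)=(0,\ol f,\e)$. Given configurations
$\omega_1,\omega_2,\omega_3$, define successively
\begin{equation}\label{eq:U}
U_i=\{x:\ v_i\lra x\text{ off }D_i\text{ in }\omega_i\},\qquad
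D_i=\bigcup_{l<i}U_l .
\end{equation}
The \emph{vertex factor} is $\rho=\sum_f\rho_f$, where
\[
\rho_f=(\nu_{v_1}\otimes\nu_{v_2}\otimes\nu_{v_3})
\big(0\Leftrightarrow\ul f\text{ in }\omega_1,\ \ U_2\text{ and }U_3
\text{ are infinite}\big).
\]
\end{definition}

\subsection{Inequalities and Estimates}

We use the Harris and BK inequalities and two further facts from
\cite{Grimmett}. First, uniqueness of the infinite cluster gives
$\tau(0,x)\ge\prob(0\lra\infty)^2$. By \eqref{eq:alpha}, all clusters are
therefore finite $\prob$-a.s. Second, the mean cluster size $\chi(p)$ satisfies,
for some $c_0>0$,
\begin{equation}\label{eq:chi}
c_0/(p_c-p)\le\chi(p)<\infty\qquad(p<p_c).
\end{equation}
By \eqref{eq:alpha}, $\tau(x,y)\le C\br{x-y}^{2-d}$. We combine this with the
elementary bound \cite[Proposition 1.7]{HHS}
\begin{equation}\label{eq:conv}
\sum_z\br{x-z}^{a-d}\br{z-y}^{b-d}\le C\br{x-y}^{a+b-d}
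\qquad(a,b>0,\ a+b<d).
\end{equation}

Suppose we have edge-disjoint connected subgraphs of a connected graph, and some
further vertices. We can \emph{attach} these vertices one at a time, each by a
path stopped when it first meets what has been built so far. The enlarged
subgraphs are still connected and edge-disjoint.

For $|A|\ge2$, say that $w$ is on the \emph{backbone} of $A$ if $\Gamma(A)$ occurs
and two edge-disjoint open paths lead from $w$ to distinct points of $A$.
Attaching the other points of $A$ and using BK, we get
\begin{equation}\label{eq:b}
\prob(w\text{ is on the backbone of }A)\le
b(w,A):=\sum_{\varnothing\ne A'\subsetneq A}\tau(w,A')\,\tau(w,A\setminus A').
\end{equation}
On $\Gamma(w,A)$, follow an open path from $w$ until it meets a minimal open tree
containing $A$, say at $v$. Within this tree $v$ is on the backbone of $A$, so
\begin{equation}\label{eq:tree}
\tau(w,A)\le\sum_v\tau(w,v)\,b(v,A).
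\end{equation}

\subsection{Diagrammatic Lemmas}

Fix $\epsilon>0$, and call a set \emph{separated} if its points are at mutual
distance at least $\epsilon n$. Constants may depend on $d$, $\epsilon$ and the
sizes of the sets involved. Moving a point by a bounded amount only changes
$\epsilon$ when $n$ is large. The expected order of the $j$-point function is
\[
t_j=n^{(4-d)(j-1)-2}.
\]

\begin{lemma}\label{lem:apriori}
If $A$ is separated and $|A|=j\ge2$, then for all $w\in\Z^d$
\[
b(w,A)\le Ct_j\sum_{a\in A}\br{w-a}^{2-d},\qquad
\tau(w,A)\le Ct_j\sum_{a\in A}\br{w-a}^{4-d}.
\]
\end{lemma}

\begin{proof}
We use induction on $j$. Let $\varphi(s)=s^{2-d}+s^{4-d}$. For
$\varnothing\ne A'\subsetneq A$, the induction hypothesis (or the two-point bound,
if $|A'|=1$) gives
\[
\tau(w,A')\le Ct_{|A'|+1}\sum_{a\in A'}\varphi(\br{w-a}/n).
\]
Let $s\le s'$ be the values of $\br{w-a}/n$ at two distinct points of $A$. Then
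$s'\ge\epsilon/2$, so
\[
\varphi(s)\varphi(s')\le Cs^{2-d}(1+s^2)(s')^{4-d}\le Cs^{2-d}(s')^{6-d}
\le Cs^{2-d}.
\]
Since $t_{|A'|+1}t_{j-|A'|+1}=n^{2-d}t_j$, the first bound follows. The second
follows from the first by \eqref{eq:tree} and \eqref{eq:conv}.
\end{proof}

In particular, if $\{w\}\cup A$ is separated and $|A|=j$, then
\begin{equation}\label{eq:small}
\tau(w,A)\le Ct_{j+1},\qquad\text{and}\qquad
b(w,A)\le Cn^{-2}t_{j+1}\quad\text{if }j\ge2 .
\end{equation}
Next, let $A,A'$ be disjoint nonempty sets with $\{0\}\cup A\cup A'$ separated,
and let $v,v'$ be fixed vertices. For large $n$ and all $R\ge1$,
\begin{equation}\label{eq:loop}
\sum_{w\notin B(R)}\tau(w,\{v\}\cup A)\,b(w,\{v'\}\cup A')
\le C_{v,v'}\,t_{|A|+1}\,t_{|A'|+1}\,(R^{6-d}+n^{6-d}).
\end{equation}
Indeed, Lemma~\ref{lem:apriori} leaves sums of $\br{w-a}^{4-d}\br{w-a'}^{2-d}$.
The pair $(a,a')=(v,v')$ contributes $O(R^{6-d})$. Every other pair contributes
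$O(n^{6-d})$, by \eqref{eq:conv}.

Finally, let $\Two(r,R)$ be the event that two edge-disjoint open paths join
$B(r)$ to $\partial B(R)$. We will use twice the following remark:
\begin{equation}\label{eq:stay}
\text{off $\Two(r,R)$, self-avoiding open paths between points of $B(r)$ stay in
$B(R)$.}
\end{equation}

\begin{lemma}\label{lem:two}
Let $|A_n|=j\ge1$, with $\{0\}\cup A_n$ separated, and put
$H_n(\Lambda)=\bigcup_{v\in\Lambda}\Gamma(v,A_n)$. For each $r$,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\ t_{j+1}^{-1}\,
\prob\big(H_n(B(r))\cap\Two(r,R)\big)=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:b} and \eqref{eq:small}, we may discard the event that the backbone
of $A_n$ meets $B(R)$. A minimal open tree containing $A_n$ (a single point if
$j=1$) then avoids $B(R)$. Take the two paths of $\Two(r,R)$ inside $B(R)$. Follow
an open path from the tree toward $B(r)$ until it first meets $B(r)$ or one of the
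two paths. In the latter case, continue along that path to $B(r)$. One of the two
paths is left unused, so $H_n(B(r))\circ\{B(r)\lra\partial B(R)\}$ occurs. By BK
and \eqref{eq:small}, this has probability at most
$C|B(r)|\,t_{j+1}\,\prob(B(r)\lra\partial B(R))$. The last factor tends to zero as
$R\to\infty$.
\end{proof}

\section{$k$-point convergence}\label{sec:k}

We prove Theorem~\ref{thm:main} using the next result. Its proof, in
Section~\ref{sec:iic}, relies only on Section~\ref{sec:def}.

\begin{proposition}\label{prop:iic}
There are probability measures $\nu_v$, with $\nu_v(v\lra\infty)=1$, for which the
following holds. Let $|A_n|=j\ge1$, with $\{0\}\cup A_n$ separated. Suppose that
$\tau(v,A_n)/t_{j+1}$ tends to the same limit $m$ for every $v\in\Z^d$. Then, for
every $v$,
\[
t_{j+1}^{-1}\,\prob\big(\,\cdot\,\cap\Gamma(v,A_n)\big)\longrightarrow m\,\nu_v
\quad\text{weakly.}
\]
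\end{proposition}

Taking $A_n=\{n\e\}$ shows that $\nu_v$ is the IIC measure.

\subsection{The Inductive Step}

For $k=2$, the theorem is \eqref{eq:alpha}. Let $k\ge3$ and assume the theorem for
fewer points. We drop the superscript $(n)$ and write
$X=\{x_1,\dots,x_{k-1}\}$, $x_I=\{x_i:i\in I\}$, and similarly $y_I$. Sums over
$I,J$ run over partitions of $\{1,\dots,k-1\}$ into nonempty sets with $k-1\in J$.
Put
\[
\Psi(u)=\sum_{I,J}\Phi(y_0,u)\,\Phi(u,y_I)\,\Phi(u,y_J).
\]
Splitting a tree in $\mathfrak T_k$ at the neighbor of leaf $0$ gives
\begin{equation}\label{eq:rec}
\Phi(y_0,\dots,y_{k-1})=\kappa\int_{\R^d}\Psi(u)\,\mathrm du .
\end{equation}
The powers of $n$ match as well: $t_2\,t_{|I|+1}\,t_{|J|+1}=n^{-d}t_k$.

On $\Gamma(v,X)$, call an open edge \emph{pivotal for $(v,X)$} if closing it
disconnects $v$ from every point of $X$. If there is no such edge, then $v$ is on
the backbone of $X$. To see this, join an extra vertex to each point of $X$ by one
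edge and apply Menger's theorem. For a directed edge $g$, let
\[
E_g=\{x_0\lra\ul g,\ \ \ul g\not\lra\ol g,\ \ \Gamma(\ol g,X),\ \
\text{no edge is pivotal for }(\ol g,X)\}.
\]
The edges pivotal for $(x_0,X)$ are ordered and oriented by any self-avoiding open
path from $x_0$ to $x_1$. Closing $g$ maps the event that $g$ is the last of them
bijectively onto $E_g$, and divides probability by $\beta$. If there is no pivotal
edge, then $x_0$ is on the backbone of $X$. So by \eqref{eq:small},
\begin{equation}\label{eq:first}
\tau(x_0,X)=\beta\sum_g\prob(E_g)+O(n^{-2}t_k).
\end{equation}
We will show that for each $u\notin\{y_0,\dots,y_{k-1}\}$, and each of the $2d$
directions of $g$,
\begin{equation}\label{eq:point}
n^dt_k^{-1}\,\prob(E_g)\longrightarrow\beta\rho\,\Psi(u)
\qquad\text{when }\ol g=\lfloor nu\rfloor .
\end{equation}

This is enough. On $E_g$ the vertex $\ol g$ is on the backbone of $X$, so BK and
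Lemma~\ref{lem:apriori} give
\begin{equation}\label{eq:dom}
\prob(E_g)\le\tau(x_0,\ul g)\,b(\ol g,X)
\le Ct_{k-1}\br{\ol g-x_0}^{2-d}\sum_{i\ge1}\br{\ol g-x_i}^{2-d}.
\end{equation}
For small $\delta$, the edges within distance $\delta n$ of some $x_i$, or outside
$B(n/\delta)$, therefore contribute at most $C(\delta^2+\delta^{d-4})t_k$ to
\eqref{eq:first}. For the other edges the left side of \eqref{eq:point} is
bounded. Write the sum over $\ol g$ as an integral over $u$, apply bounded
convergence, and let $\delta\to0$. We obtain
$\tau(x_0,X)/t_k\to2d\beta^2\rho\int\Psi$, which is \eqref{eq:main} by
\eqref{eq:rec}.

\subsection{Switching at the branch point}

We turn to \eqref{eq:point}. After a symmetry of the lattice, we may assume that
$u=0$ and $g=(\e,0)$. Then $\{0,x_0\}\cup X$ is separated.

On $E_g$, let $f$ be the first pivotal edge for the connection from $0$ to
$x_{k-1}$, and set $w=\ul f$. If there is no such edge, set $w=x_{k-1}$. In either
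case $0\Leftrightarrow w$, by Menger's theorem. Call the cluster of $0$ after $f$
is closed the \emph{near side}; it is the whole cluster if $f$ does not exist. As
$f$ is not pivotal for $(0,X)$, the near side contains some $x_i$ with
$1\le i<k-1$.

We first show that $w$ is tight. Take two edge-disjoint open paths from $0$ to $w$,
and attach $x_i$ to one of them within the near side. Take also an open path from
$w$ to $x_{k-1}$ with no edge in the near side. Attach the rest of $X$ to these
three graphs. This gives a partition $X=X_1\cup X_2\cup X_3$, with $X_1$ and $X_3$
nonempty, such that
\[
\{x_0\lra\e\}\circ\Gamma(w,\{0\}\cup X_1)\circ\Gamma(w,\{0\}\cup X_2)
\circ\Gamma(w,X_3)
\]
occurs. The product of the last two probabilities is a term of
$b(w,\{0\}\cup(X\setminus X_1))$. Hence, by BK and \eqref{eq:loop},
\begin{equation}\label{eq:tight}
\prob(E_g,\ w\notin B(R))\le Cn^{-d}t_k\,(R^{6-d}+n^{6-d}).
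\end{equation}

Now fix $f$ and a partition $I,J$, and put
\[
(v_1,v_2,v_3)=(0,\ol f,\e),\qquad (A_1,A_2,A_3)=(x_I,x_J,\{x_0\}).
\]
Let $E_{f,I}$ be the event that $0\Leftrightarrow\ul f$, that $v_1,v_2,v_3$ lie in
three different clusters, and that $\Gamma(v_i,A_i)$ occurs for each $i$. Closing
$f$ maps the part of $E_g$ where $f$ is the first pivotal into the disjoint union
of the $E_{f,I}$. This map is onto. Indeed, opening $f$ on $E_{f,I}$ makes it the
first pivotal from $0$ to $x_{k-1}$, and neither $f$ nor a later pivotal separates
$0$ from $x_I$. So, once $x_{k-1}\notin B(R)$,
\begin{equation}\label{eq:second}
\prob(E_g,\ w\in B(R))=\beta\sum_{f:\,\ul f\in B(R)}\ \sum_{I,J}\prob(E_{f,I}).
\end{equation}

\begin{lemma}\label{lem:dec}
For fixed $f,I,J$, we have
$n^dt_k^{-1}\prob(E_{f,I})\to\rho_f\,\Phi(y_0,0)\Phi(0,y_I)\Phi(0,y_J)$.
\end{lemma}

Insert this in \eqref{eq:second}, use \eqref{eq:tight}, and let $n\to\infty$ and
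then $R\to\infty$. This gives \eqref{eq:point}. For $k=3$ we have $\Psi(0)>0$, so
the bound \eqref{eq:dom} also shows that $\rho<\infty$.

\subsection{Decoupling}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
By the induction hypothesis, $\tau(v,A_i)/t_{|A_i|+1}$ has a limit $m_i$ that does
not depend on $v$, and $m_1m_2m_3=\Phi(y_0,0)\Phi(0,y_I)\Phi(0,y_J)$. Reveal the
clusters of $v_1,v_2,v_3$ in turn. With $U_i$ as in \eqref{eq:U}, this gives
\begin{equation}\label{eq:explore}
\prob(E_{f,I})=\prob^{\otimes3}\big(0\Leftrightarrow\ul f\text{ in }\omega_1,\ \
A_i\subset U_i\text{ for }i=1,2,3\big).
\end{equation}
The event on the right forces $\omega_i\in\Gamma(v_i,A_i)$ for each $i$. We may
therefore assume that all $m_i>0$. It remains to show that this event has
probability tending to $\rho_f$ for independent configurations $\omega_i^n$ with
laws $\prob(\,\cdot\mid\Gamma(v_i,A_i))$.

By Proposition~\ref{prop:iic} and Skorokhod's theorem, we can arrange that
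$\omega_i^n\to\omega_i^\infty$ a.s., where the $\omega_i^\infty$ are independent
with laws $\nu_{v_i}$. Write $U_i^n$ and $D_i^n$, $n\le\infty$, for the sets in
\eqref{eq:U}. By Lemma~\ref{lem:two}, the probability that
$\omega_i^n\in\Two(r,R)$ tends to zero as $n\to\infty$ and then $R\to\infty$. Since
$\Two(r,R)$ is a cylinder event, the same is true for $\omega_i^\infty$ as
$R\to\infty$.

\paragraph{Local convergence.} We claim that
$\mathbf 1\{x\in U_i^n\}\to\mathbf 1\{x\in U_i^\infty\}$ in probability, for each
vertex $x$. Choose $r$ with $v_i,x\in B(r)$. Off $\Two(r,R)$, by \eqref{eq:stay},
whether $x\in U_i$ is decided by the restrictions of $\omega_i$ and $D_i$ to
$B(R)$. By induction on $i$, these restrictions agree for $n$ and for $\infty$ with
probability tending to one. Letting $R\to\infty$ proves the claim. In the same way,
the indicator of $\{0\Leftrightarrow\ul f\text{ in }\omega_1^n\}$ converges in
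probability to that of $\{0\Leftrightarrow\ul f\text{ in }\omega_1^\infty\}$.

\paragraph{Reaching $A_i$.} Choose $r$ with $v_i\in B(r)$. Let $\mathsf{Hit}(r)$ be
the event that some vertex of $D_i^n\setminus B(r)$ is on the backbone of
$\{v_i\}\cup A_i$ in $\omega_i^n$. Each $U_l^n$ lies in the cluster of $v_l$ in
$\omega_l^n$. So by independence and \eqref{eq:loop}, $\mathsf{Hit}(r)$ has
probability at most $C(r^{6-d}+n^{6-d})$.

Suppose that neither $\mathsf{Hit}(r)$ nor $\{\omega_i^n\in\Two(r,R)\}$ occurs, and
that $n$ is large. We claim that
\[
A_i\subset U_i^n\quad\text{if and only if}\quad
U_i^n\cap\partial B(R)\ne\varnothing .
\]
The forward implication is clear. For the converse, suppose that $U_i^n$ meets
$\partial B(R)$ but misses some $a\in A_i$. A self-avoiding open path from $v_i$ to
$a$ must then meet $D_i^n$, and its last vertex in $D_i^n$ lies in $B(r)$. From
that vertex on, the path avoids $U_i^n$, since $a\notin U_i^n$. Together with a
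path in $U_i^n$ from $v_i$ to $\partial B(R)$, it realizes $\Two(r,R)$. This is a
contradiction.

Now use local convergence on $\partial B(R)$, and let $n$, $R$ and $r$ tend to
infinity in that order. We find that
$\mathbf 1\{A_i\subset U_i^n\}\to\mathbf 1\{U_i^\infty\text{ is infinite}\}$ in
probability. Since $U_1^\infty$ is a.s.\ infinite, the limiting probability is
$\rho_f$.
\end{proof}

\section{Convergence to the IIC}\label{sec:iic}

\begin{definition}
Let $\M$ be the set of Borel measures $\mu$ on configurations, with infinite total
mass allowed, such that:
\begin{enumerate}
\item[(M1)] $\mu(S,\ e\text{ open})=\beta\,\mu(S,\ e\text{ closed})$ for every edge
$e$ and every event $S$ not depending on $e$;
\item[(M2)] $\mu$-almost every configuration has exactly one infinite cluster;
\item[(M3)] $\mu(v\lra\infty)=1$ for every $v\in\Z^d$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:unique}
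$\M$ has at most one element.
\end{theorem}

Every $\mu\in\M$ is $\sigma$-finite. By (M1), it is the product of $\prob$ on any
given finite set of edges with a $\sigma$-finite measure on the remaining edges.
Once the edges outside a box are fixed, $\{w\lra\infty\}$ is an increasing event of
the edges inside. Applying BK in the box, and letting the box grow, gives
\[
\mu\big(\{a\lra w\}\circ\{a'\lra w\}\circ\{w\lra\infty\}\big)
\le\tau(a,w)\,\tau(a',w).
\]
We need two consequences. For finite $D$,
\begin{align}
\mu(v\lra\infty\text{ off }D)&\ge1-\sum_{a\in D}\tau(v,a),\label{eq:off}\\
\mu(a\lra\infty,\ a'\lra\infty)&\le\sum_w\tau(a,w)\tau(a',w)
\le C\br{a-a'}^{4-d}.\label{eq:pair}
\end{align}
For \eqref{eq:off}, split an infinite self-avoiding path from $v$ at a point of
$D$. For \eqref{eq:pair}, use (M2) to join $a$ to $a'$ by a self-avoiding path, and
let $w$ be the vertex where an infinite path from $a$ leaves it for the last time.

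\subsection{A common minorant}

\begin{lemma}\label{lem:minor}
There is a nonzero measure $\sigma$ such that $\sigma\le\mu$ for all $\mu\in\M$.
\end{lemma}

The idea is to reveal a slightly subcritical cluster first. A fixed fraction of its
points have room to escape to infinity, whichever $\mu$ we use.

\begin{proof}
For $p<p_c$, let $\clust$ be the cluster of $0$ under $\prob_p$, and write
$\chi=\chi(p)$ and $\tau_p$ for the two-point function. By BK,
\begin{equation}\label{eq:tp}
\prob_p(u,a\in\clust)\le\sum_w\tau_p(0,w)\,\tau_p(w,u)\,\tau(w,a).
\end{equation}

\paragraph{Step 1: Definition of $\sigma$.} By \eqref{eq:tp} and \eqref{eq:conv},
we can fix an integer $K\ge1$, independent of $p$, such that
\[
\E_p\sum_{u,a\in\clust}\tau(u+K\e,a)\le C\chi K^{6-d}\le\chi/4 .
\]
Call a point $u$ of a finite set $S$ \emph{exposed} if
$\sum_{a\in S}\tau(u+K\e,a)\le1/2$, and let $N(S)$ be the number of exposed points.
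By Markov's inequality, $\E_pN(\clust)\ge\chi/2$. The measures
$\sigma_p=\chi^{-1}N(\clust)\,\prob_p$ thus have mass between $1/2$ and $1$. Fix a
sequence $p\uparrow p_c$ along which they converge weakly to some $\sigma_0\ne0$.

\paragraph{Step 2: Sprinkling.} Let $\mu\in\M$, and let $F$ be an event depending
only on the edges inside a box $\Lambda$. Given $\omega$ distributed according to
$\mu$, form $\omega'$ by keeping each open edge independently with probability
$p/p_c$. Let $Q$ be the joint measure and $\clust'$ the cluster of $0$ in
$\omega'$.

For finite $S\ni0$, put $D=S\cup\Lambda$, and let $Z_S$ be the number of directed
edges $e$ with $\ul e\in S$ and $\ol e\lra\infty$ off $D$ in $\omega$. The event
$\{\omega'\in F,\ \clust'=S\}$ depends only on the finitely many edges meeting $D$,
and $Z_S$ depends only on the others. On this event, the edges counted by $Z_S$ are
closed in $\omega'$. Conditionally, they are open in $\omega$ independently, each
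with probability
\[
\frac{p_c-p}{1-p}\ \ge\ \delta:=\frac{c_0}{\chi},
\]
by \eqref{eq:chi}. If one of them is open, then $0\lra\infty$ in $\omega$. Since
$1-(1-\delta)^Z\ge\delta Z-\delta^2Z^2$ for integers $Z\ge0$,
\begin{equation}\label{eq:sprinkle}
Q(\omega'\in F,\ \clust'=S,\ 0\lra\infty\text{ in }\omega)
\ge\prob_p(F,\ \clust=S)\int(\delta Z_S-\delta^2Z_S^2)\,\mathrm d\mu .
\end{equation}

\paragraph{Step 3: Moments of $Z_S$.} Let $u\in S$ be exposed and put $v=u+K\e$.
Then $v\notin S$. Let $e$ be the edge by which the straight segment from $u$ to $v$
leaves $S$ for the last time. For all but at most $C_\Lambda$ values of $u$, this
segment misses $\Lambda$ and $\sum_{a\in\Lambda}\tau(v,a)\le1/4$. For such $u$,
\eqref{eq:off} gives $\mu(v\lra\infty\text{ off }D)\ge1/4$. Harris' inequality on
the edges between $\ol e$ and $v$ then gives
$\mu(\ol e\lra\infty\text{ off }D)\ge p_c^K/4$. Each $e$ arises from at most $K$
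points $u$. Using also \eqref{eq:pair}, we get, with $c_1=p_c^K/(4K)$,
\[
\int Z_S\,\mathrm d\mu\ge c_1\big(N(S)-C_\Lambda\big),\qquad
\int Z_S^2\,\mathrm d\mu\le C\sum_{u,a\in S}\br{u-a}^{4-d}.
\]
By \eqref{eq:tp} and \eqref{eq:conv}, for every $R\ge1$,
\[
\E_p\sum_{u,a\in\clust}\br{u-a}^{4-d}\le C\chi\sum_y\tau_p(0,y)\br y^{6-d}
\le C\chi\,(R^d+\chi R^{6-d}).
\]
As $\chi\to\infty$, this is $o(\chi^2)$. Summing \eqref{eq:sprinkle} over $S$
therefore gives
\[
Q(\omega'\in F,\ 0\lra\infty\text{ in }\omega)\ge c_0c_1\,\sigma_p(F)-o(1)
\qquad(p\uparrow p_c).
\]
The left side tends to $\mu(F,\ 0\lra\infty)$, because the chance that an edge of
$\Lambda$ is deleted tends to zero. So $\mu(F,\ 0\lra\infty)\ge c_0c_1\sigma_0(F)$
for all cylinder events, and hence for all events. Take $\sigma=c_0c_1\sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Suppose $\M\ne\varnothing$, and let $\mu_*$ be the largest measure lying below
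every element of $\M$. Explicitly, $\mu_*(S)=\inf\sum_i\mu_i(S_i)$, over countable
Borel partitions $(S_i)$ of $S$ and choices of $\mu_i\in\M$. This measure satisfies
(M2), and it is nonzero by Lemma~\ref{lem:minor}.

Any order isomorphism of the set of measures that maps $\M$ onto itself fixes
$\mu_*$. One example is translation. Another is the involution that flips an edge
$e$, multiplying mass by $\beta$ where $e$ is opened and by $1/\beta$ where it is
closed. Invariance under the latter maps is precisely (M1). So $\mu_*$ satisfies
(M1), and $\mu_*(v\lra\infty)=m_*$ for some $m_*\in(0,1]$ independent of $v$.

If $m_*<1$, then $(\mu-\mu_*)/(1-m_*)$ belongs to $\M$ for each $\mu\in\M$, and so
lies above $\mu_*$. This says that $\mu\ge(2-m_*)\mu_*$ for all $\mu\in\M$,
contradicting the maximality of $\mu_*$. Hence $m_*=1$. Then $\mu-\mu_*$ vanishes
on every $\{v\lra\infty\}$, and so $\mu=\mu_*$.
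\end{proof}

\subsection{Proof of Proposition~\ref{prop:iic}}

Write $t=t_{j+1}$, and recall $H_n(\Lambda)$ from Lemma~\ref{lem:two}. For each
finite $\Lambda$, the measures $t^{-1}\prob(\,\cdot\,\cap H_n(\Lambda))$ have
bounded mass. From any subsequence, extract a further one along which they converge
weakly, to $\mu_\Lambda$ say, for every finite $\Lambda$. The limit $\mu_\Lambda$
is carried by the closed set $\{\Lambda\lra\infty\}$.

For $\Lambda\subset B(r)$, $R>r$ and $n$ large,
\begin{equation}\label{eq:sandwich}
H_n(\Lambda)\ \subset\ H_n(B(r))\cap\{\Lambda\lra\partial B(R)\}\ \subset\
H_n(\Lambda)\cup\big(H_n(B(r))\cap\Two(r,R)\big).
\end{equation}
The second inclusion holds because different clusters give edge-disjoint paths. By
Lemma~\ref{lem:two}, $\mu_\Lambda$ is therefore the restriction of $\mu_{B(r)}$ to
$\{\Lambda\lra\infty\}$. So the $\mu_{B(r)}$ increase to a measure $\mu$ whose
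restriction to $\{\Lambda\lra\infty\}$ is $\mu_\Lambda$. In particular,
$\mu(v\lra\infty)=m$ for all $v$.

The measure $\mu$ is carried by configurations with an infinite cluster. Two
infinite clusters meeting $B(r)$ would realize $\Two(r,R)$ for every $R$. Thus
Lemma~\ref{lem:two} gives (M2).

To check (M1), let $e$ be an edge inside $B(r)$. Its state has no effect on whether
a given vertex is connected to $B(r)$. So if closing $e$ destroys $H_n(B(r))$, it
destroys $\Gamma(A_n)$. In that case $j\ge2$ and the endpoints of $e$ are on the
backbone of $A_n$, which has probability $O(n^{-2}t)$ by \eqref{eq:small}. Hence
$\mu_{B(r)}$ satisfies (M1) at $e$. Letting $r\to\infty$, so does $\mu$.

We conclude that $\mu=0$ if $m=0$, and that $\mu/m\in\M$ otherwise. The case
$A_n=\{n\e\}$, $m=\alpha$, shows that $\M$ is nonempty. By
Theorem~\ref{thm:unique} it has exactly one element. Let $\nu_v$ be the restriction
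of this element to $\{v\lra\infty\}$. Every subsequential limit $\mu_{\{v\}}$ equals
$m\nu_v$. This proves the proposition, and with it Theorem~\ref{thm:main}. \qed

\section{Complements}\label{sec:comp}

\subsection{The vertex factor}\label{sec:rho}

We first show that $\rho>0$. Here, and only here, we use the theorem of \cite{KN}
that $\prob(0\lra\partial B(n))\le Cn^{-2}$ when $d>6$ and
$\tau(0,x)\asymp\br x^{2-d}$.

Let $L$ be the number of points of the cluster of $0$ in $B(2n)\setminus B(n)$.
Then $\E L\ge cn^2$, so $\E L^2\ge(\E L)^2/\prob(L>0)\ge cn^6$. On the other hand,
$n^{-6}\E L^2$ is the sum of $n^{-2d}\tau(0,x,x')/t_3$ over $x,x'$ in the annulus.
By Lemma~\ref{lem:apriori}, the pairs with $|x-x'|\le\delta n$ contribute
$O(\delta^4)$, and $\tau(0,x,x')/t_3$ is bounded on the other pairs. If $\rho$ were
zero, Theorem~\ref{thm:main} and bounded convergence would give
$n^{-6}\E L^2\to0$, a contradiction.

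Next we justify the correction announced in the introduction. Read literally, the
definition in \cite{CCHS3} replaces $D_3=U_1\cup U_2$ by $U_1\cup W$, where $W$ is
the whole cluster of $\ol f$ in $\omega_2$. This gives a number $\rho'\le\rho$.

Choose $f$ and a path $\pi$ from $0$ to $\ul f$ such that, with positive
probability, the event defining $\rho_f$ occurs and $\pi\subset U_1$. In $\omega_2$,
open $f$, the edges of $\pi$, and the edge $\{0,\e\}$. Each of these edges meets
$U_1$, so $U_2$ and $U_3$ do not change. By (M1), the resulting configurations
still have positive probability. They count toward $\rho$ but not toward $\rho'$,
because $\e\in W$. Hence $\rho'<\rho$, and it is $\rho$ that appears in
\eqref{eq:main}.

\subsection{Decorated $k$-point functions}

Let $\dist$ denote chemical distance. Like \cite{CCHS3}, we now take as input the
two-point result \cite[Theorem 2]{CCHS2}: under our hypotheses, there is an explicit
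Laplace transform $\psi$ such that
\begin{equation}\label{eq:psi}
\E\big[e^{-s\,\dist(0,x)/n^2}\,\big|\,0\lra x\big]\to\psi(s|y|^2)
\qquad\text{when }x/n\to y\ne0,\ s\ge0 .
\end{equation}
Our argument then gives \cite[Theorem 2]{CCHS3} as well.

\begin{maintheorem}
In the setting of Theorem~\ref{thm:main}, let $s_1,\dots,s_{k-1}\ge0$. Then
\[
t_k^{-1}\,\E\big[e^{-n^{-2}\sum_is_i\dist(x_0,x_i)};\ \Gamma(x_0,\dots,x_{k-1})\big]
\]
converges to the right side of \eqref{eq:main} with each factor $|u_a-u_b|^{2-d}$
multiplied by $\psi(s_{ab}|u_a-u_b|^2)$. Here $s_{ab}$ is the sum of the $s_i$ over
the leaves that the edge $\{a,b\}$ separates from leaf $0$.
\end{maintheorem}

\begin{proof}
We repeat the induction, starting from \eqref{eq:psi}. For a set $A$ whose points
carry weights $s_x\ge0$, let $\W(\Lambda,A)$ be
$\exp(-n^{-2}\sum_{x\in A}s_x\dist(\Lambda,x))$ on
$\bigcup_{v\in\Lambda}\Gamma(v,A)$, and zero elsewhere. As $\W\le1$, all error
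bounds remain valid. Three points need checking.

First, Proposition~\ref{prop:iic} holds with $\W(v,A_n)$ in place of the indicator
of $\Gamma(v,A_n)$, in both the hypothesis and the conclusion. To prove this, define
$\mu_\Lambda$ using $\W(\Lambda,A_n)$. The distance $\dist(B(r),x)$ does not depend
on edges inside $B(r)$, so (M1) follows as before. On
$H_n(\Lambda)\setminus\Two(r,R)$, the distances from $x\in A_n$ to $\Lambda$ and to
$B(r)$ differ by at most $|B(R)|$, by \eqref{eq:stay}. The two weights then have
ratio tending to one, so \eqref{eq:sandwich} has the same consequence as before.

Second, when $f$ and $g$ are reopened on $E_{f,I}$, the distance from $x_0$ to $x_i$
is
\[
\dist(x_0,\e)+1+\dist(0,x_i)\quad(i\in I),\qquad
\dist(x_0,\e)+2+\dist(0,\ul f)+\dist(\ol f,x_i)\quad(i\in J).
\]
Give $x_0$ the weight $\sum_is_i$. The exponential is then $\prod_i\W(v_i,A_i)$,
with distances measured inside $U_i$, times a factor in $[0,1]$ that tends to one
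when $\dist(0,\ul f)$ is bounded. This matches the decorated form of
\eqref{eq:rec}.

Third, in Lemma~\ref{lem:dec}, sample $\omega_i^n$ from $\prob$ tilted by
$\W(v_i,A_i)$. Restricting paths to $U_i$ only lowers $\W$, so we may again assume
that the limiting masses $m_i$ are positive. The tilted law is then at most a
constant times the conditioned law. On the event in \eqref{eq:explore},
$\dist(0,\ul f)$ is tight by \eqref{eq:stay}. Also, off $\mathsf{Hit}(r)$, a geodesic
of $\omega_i^n$ from $v_i$ to $x\in A_i$ lies in $U_i^n$ after its last visit to
$B(r)$. Off $\Two(r+1,R)$, the first vertex of this final part is joined to $v_i$
inside $U_i^n\cap B(R)$. So restricting to $U_i^n$ increases the distance by at most
$|B(R)|$. The ratio of the true weight to $\prod_i\W(v_i,A_i)$ therefore tends to
one in probability on that event, and the limit is again $\rho_f\,m_1m_2m_3$.
\end{proof}

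\begin{thebibliography}{99}
\bibitem{AN} M.~Aizenman and C.~M.~Newman. Tree graph inequalities and critical
behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984), 107--143.
\bibitem{BRH} A.~Blanc-Renaudie and T.~Hutchcroft. Super-Brownian limits and the
$k$-point function for high-dimensional percolation. arXiv:2607.22387.
\bibitem{CCHS1} S.~Chatterjee, P.~Chinmay, J.~Hanson and P.~Sosoe. Robust
construction of the incipient infinite cluster in high dimensional critical
percolation. arXiv:2502.10882.
\bibitem{CCHS2} S.~Chatterjee, P.~Chinmay, J.~Hanson and P.~Sosoe. Limiting
distribution of the chemical distance in high dimensional critical percolation.
arXiv:2509.06236.
\bibitem{CCHS3} S.~Chatterjee, P.~Chinmay, J.~Hanson and P.~Sosoe. Convergence of
$k$-point functions in high dimensional percolation. arXiv:2604.08462.
\bibitem{FH} R.~Fitzner and R.~van der Hofstad. Mean-field behavior for
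nearest-neighbor percolation in $d>10$. \emph{Electron. J. Probab.} 22 (2017),
no.~43.
\bibitem{Grimmett} G.~Grimmett. \emph{Percolation}, second edition. Springer, 1999.
\bibitem{Hara} T.~Hara. Decay of correlations in nearest-neighbor self-avoiding
walk, percolation, lattice trees and animals. \emph{Ann. Probab.} 36 (2008),
530--593.
\bibitem{HHS} T.~Hara, R.~van der Hofstad and G.~Slade. Critical two-point functions
and the lace expansion for spread-out high-dimensional percolation and related
models. \emph{Ann. Probab.} 31 (2003), 349--408.
\bibitem{HHH} M.~Heydenreich, R.~van der Hofstad and T.~Hulshof. High-dimensional
incipient infinite clusters revisited. \emph{J. Stat. Phys.} 155 (2014), 966--1025.
\bibitem{HJ} R.~van der Hofstad and A.~A.~J\'arai. The incipient infinite cluster
for high-dimensional unoriented percolation. \emph{J. Stat. Phys.} 114 (2004),
625--663.
\bibitem{K} H.~Kesten. The incipient infinite cluster in two-dimensional
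percolation. \emph{Probab. Theory Related Fields} 73 (1986), 369--394.
\bibitem{KN} G.~Kozma and A.~Nachmias. Arm exponents in high dimensional
percolation. \emph{J. Amer. Math. Soc.} 24 (2011), 375--409.
\bibitem{LG} J.-F.~Le Gall. \emph{Spatial Branching Processes, Random Snakes and
Partial Differential Equations}. Birkh\"auser, 1999.
\end{thebibliography}

\end{document}
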